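\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{hor}{H\"ormander's Estimate}

\begin{document}

\baselineskip=15pt

\title[The Multidimensional Suita Conjecture]
{A First Variation Proof \\ of the Multidimensional Suita Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\l ocki and Zwonek that
the Bergman kernel of a pseudoconvex domain is at least the reciprocal
of the volume of the Azukawa indicatrix. The sharp constant comes from
the sign of the first derivative of a minimal $L^2$-integral, and this
sign is given by one application of the classical H\"ormander estimate.
The indicatrix appears through the sub-mean value inequality in one
variable, so no regularity of the Green function is needed.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

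For a domain $\Omega$ in $\mathbb C^n$ and $w\in\Omega$ the Bergman
kernel on the diagonal and the pluricomplex Green function are given by
  $$\frac 1{K_\Omega(w)}=\inf\Big\{\int_\Omega|f|^2d\lambda:
     f\in\mathcal O(\Omega),\ f(w)=1\Big\},$$
  $$G_{\Omega,w}=\sup\{u\in PSH(\Omega):u<0,\
     u\leq\log|\cdot-w|+O(1)\text{ near }w\},$$
where $\lambda$ is the Lebesgue measure. The Azukawa indicatrix is
the set $I^A_\Omega(w)=\{A<0\}$, where
  $$A(X)=\varlimsup_{\zeta\to 0}\big(G_{\Omega,w}(w+\zeta X)
     -\log|\zeta|\big),\quad X\in\mathbb C^n.$$
Our aim is a simple proof of the main result of B\l ocki and Zwonek
\cite[Theorem 2]{BZ}:

\begin{thm}\label{main}
If $\Omega\subset\mathbb C^n$ is any pseudoconvex domain and
$w\in\Omega$ then
  $$K_\Omega(w)\geq\frac 1{\lambda(I^A_\Omega(w))}.$$
\end{thm}

For $n=1$ this is the inequality conjectured by Suita \cite{S} and
first proved in \cite{B1}. In \cite{BZ} Theorem \ref{main} is deduced
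from two earlier results. One is B\l ocki's estimate \cite{B2}
\begin{equation}\label{level}
\frac 1{K_\Omega(w)}\leq e^{-2nt}\lambda(\{G_{\Omega,w}<t\}),
   \quad t\leq 0.
\end{equation}
The other is Zwonek's theorem \cite{Z} that on bounded hyperconvex
domains the Azukawa metric is continuous and the upper limit defining
it is a limit. We will quote neither of them.

Zwonek's theorem serves to let $t\to-\infty$ in \eqref{level}. If one
first averages over rotations then convergence in measure on circles
is enough, and this is a classical property of every subharmonic
function. In this way we get \cite[Theorem 1]{BZ} without
hyperconvexity, an extension of the kind asked for there:

\begin{thm}\label{vol}
For every bounded domain $\Omega\subset\mathbb C^n$ and $w\in\Omega$
  $$\lim_{t\to-\infty}e^{-2nt}\lambda(\{G_{\Omega,w}<t\})
     =\lambda(I^A_\Omega(w)).$$
\end{thm}

The main difficulty is the sharp constant in \eqref{level}. In
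\cite{B2} the Donnelly--Fefferman estimate gives a worse constant,
which is then improved by passing to $\Omega^m$, using the product
formulas for the Bergman kernel and the Green function, and letting
$m\to\infty$. Lempert's proof, see \cite{BL}, starts from the convexity
of $t\mapsto\log K_{\{G_{\Omega,w}<t\}}(w)$. There the work is done by
the theorem of Maitani--Yamaguchi \cite{MY} and Berndtsson \cite{Be},
whose proof needs the second variation of the Bergman kernel. One can
also use Guan's concavity of minimal $L^2$-integrals \cite{G}, which
rests on a twisted $\bar\partial$-estimate and a system of ODEs.

We will obtain \eqref{level} from the following:

\begin{thm}\label{mono}
Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain,
$w\in\Omega$, and let $h$ be a smooth, positive, integrable and
log-concave function on $[0,\infty)$. Then
  $$M(\tau)=\inf\Big\{\tau\int_\Omega|f|^2\,
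     h\big(\tau e^{2nG_{\Omega,w}}\big)\,d\lambda:
     f\in\mathcal O(\Omega),\ f(w)=1\Big\}$$
is a non-decreasing function of $\tau>0$.
\end{thm}

The idea of reaching sharp constants through such a monotonicity is
due to Lempert and Berndtsson \cite{BL}, who derive it from convexity.
The point of this note is that convexity can be skipped. The inequality
$M'\geq 0$ is itself an instance of H\"ormander's estimate, for the
weight
  $$e^{-\varphi}=\frac 1\rho\int_\rho^\infty h(x)\,dx,
     \quad\rho=\tau e^{2nG_{\Omega,w}}.$$
Since only the first derivative of a minimum is involved, we never
need to know how the extremal function depends on $\tau$. No products
or families of domains are used, and there is no ODE to solve.

Apart from textbook facts on holomorphic and plurisubharmonic
functions, the only result we rely on is the following one from
\cite{H} (for this formulation see \cite[Th\'eor\`eme 4.1]{D}). Each of
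the proofs mentioned above uses it or a refinement of it.

\begin{hor}
Let $\varphi$ be smooth and strongly plurisubharmonic on a pseudoconvex
open set $D\subset\mathbb C^n$. Let $\alpha$ be a smooth
$\bar\partial$-closed $(0,1)$-form on $D$ with
$i\bar\alpha\wedge\alpha\leq\beta\,i\partial\bar\partial\varphi$,
where $\beta\geq 0$ and $\beta e^{-\varphi}$ is integrable. Then
$\bar\partial u=\alpha$ has a solution such that
  $$\int_D|u|^2e^{-\varphi}d\lambda\leq\int_D\beta e^{-\varphi}d\lambda.$$
\end{hor}

Two recent arguments are close to ours. Chen \cite{C} proves the sharp
Ohsawa--Takegoshi theorem for the hyperplane $\{z_n=0\}$ from
H\"ormander's estimate, also without convexity. He lowers the exponent
of the weight $(1-|z_n|^2)^k$ one unit at a time, constructing a new
extension at each step with the help of the coordinate $z_n$; Green
functions and Theorem \ref{main} are not considered there. Liu, Xu and
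Zhang \cite{LXZ}, following \cite{LMNZ}, study minimal integrals with
weights $\exp(-c|s|^{2k})$, where $s$ is a holomorphic mapping. Like
Berndtsson \cite{Be}, and as we do, they apply H\"ormander's estimate
to a multiple of the extremal function, but they keep the original
weight and estimate the second variation. Finally, the device of
carrying an orthogonality relation from one weight to another, used in
\cite{C} and in \eqref{square} below, is taken from Berndtsson and
Charpentier \cite{BC}.

Theorems \ref{vol} and \ref{mono} are proved in Sections \ref{s1} and
\ref{s2}, independently of each other. In Section \ref{s3} we combine
them to get Theorem \ref{main}.

\section{Volume of Sublevel Sets Near the Pole}\label{s1}

From now on $w=0$ and $G=G_{\Omega,0}$. Recall (see e.g. \cite{K})
that if $B(0,r)\subset\Omega\subset B(0,R)$ then $G$ is a negative
plurisubharmonic function and
\begin{equation}\label{pole}
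\log\frac{|z|}R\leq G(z)\leq\log\frac{|z|}r,\quad z\in\Omega.
\end{equation}

\begin{proof}[Proof of Theorem \ref{vol}]
If $|\zeta|=e^t$ then the set $\zeta^{-1}\{G<t\}$ has volume
$e^{-2nt}\lambda(\{G<t\})$, and by \eqref{pole} it lies in $B(0,R)$.
Averaging over $\zeta$ we get
\begin{equation}\label{av}
e^{-2nt}\lambda(\{G<t\})=\int_{B(0,R)}m_t\,d\lambda,
\end{equation}
where $m_t(X)\in[0,1]$ is the proportion of the circle $|\zeta|=e^t$
on which $\zeta X\in\{G<t\}$.

Fix $X\neq 0$. By \eqref{pole} the subharmonic function
$v(\zeta)=G(\zeta X)-\log|\zeta|$ is bounded in a punctured
neighbourhood of the origin, so it extends subharmonically with
$v(0)=A(X)$. The identity $|a|=2a^+-a$, the sub-mean value inequality
and upper semicontinuity give
  $$\frac 1{2\pi}\int_0^{2\pi}|v(e^{t+i\theta})-v(0)|\,d\theta
     \leq 2\sup_{|\zeta|=e^t}\big(v(\zeta)-v(0)\big)^+
     \longrightarrow 0$$
as $t\to-\infty$. For very negative $t$ the number $m_t(X)$ is the
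proportion of the circle on which $v<0$. It therefore tends to 1 if
$A(X)<0$ and to 0 if $A(X)>0$.

The function $A$ is Borel, being the limit of the circle means of $v$.
Since $A(sX)=A(X)+\log s$ for $s>0$, the set $\{A=0\}$ meets every ray
at most once and has measure zero. Also $\{A<0\}\subset B(0,R)$ by
\eqref{pole}. Hence the integral in \eqref{av} tends to
$\lambda(\{A<0\})$ by dominated convergence.
\end{proof}

\section{Monotonicity of Minimal Integrals}\label{s2}

\begin{proof}[Proof of Theorem \ref{mono}]
Define smooth functions on $[0,\infty)$ by
  $$g(x)=\int_x^\infty h(y)\,dy,\qquad\chi(x)=\frac{xh(x)}{g(x)}.$$
Since $h$ is log-concave, $g(x)/h(x)=\int_0^\infty h(x+y)/h(x)\,dy$
is non-increasing, and thus $\chi'\geq 0$. Differentiating $xh=\chi g$
we get
\begin{equation}\label{id}
(xh)'=\chi'g-\chi h.
\end{equation}

Fix $\tau>0$ and put $\rho=\tau e^{2nG}$. The weight $h(\rho)$ lies
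between two positive constants. Therefore $M(\tau)$ is attained at some
$f$ in the space $H^2(\Omega)$ of square integrable holomorphic
functions, and by minimality
\begin{equation}\label{orth}
\int_\Omega f\bar F\,h(\rho)\,d\lambda=0\quad
   \text{if }F\in H^2(\Omega),\ F(0)=0.
\end{equation}

We claim that there is $F\in H^2(\Omega)$ with
\begin{equation}\label{key}
\int_\Omega|\chi(\rho)f-F|^2\,\frac{g(\rho)}\rho\,d\lambda
   \leq\int_\Omega|f|^2\chi'(\rho)g(\rho)\,d\lambda.
\end{equation}
Suppose first that $\rho$ is replaced by a bounded positive function
whose logarithm is smooth and strongly plurisubharmonic. For
$\varphi=\log\rho-\log g(\rho)$ we have
$\bar\partial\varphi=(1+\chi(\rho))\,\bar\partial\log\rho$ and
  $$i\partial\bar\partial\varphi
     =(1+\chi(\rho))\,i\partial\bar\partial\log\rho
      +\frac{\chi'(\rho)}\rho\,i\partial\rho\wedge\bar\partial\rho.$$
H\"ormander's estimate thus applies to
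$\alpha=\bar\partial(\chi(\rho)f)=f\chi'(\rho)\bar\partial\rho$ with
$\beta=|f|^2\rho\chi'(\rho)$, and $F=\chi(\rho)f-u$ is a holomorphic
function satisfying \eqref{key}.

For the actual $\rho$ we do this, with the same $f$, on the
pseudoconvex sets $\Omega_\varepsilon=\{z\in\Omega:
\operatorname{dist}(z,\partial\Omega)>\varepsilon\}$ for
$\rho_\varepsilon=\exp((\log\rho)*\eta_\varepsilon+\varepsilon|z|^2)$,
where $\eta_\varepsilon$ is the standard mollifier. The
$\rho_\varepsilon$ are uniformly bounded and tend pointwise to $\rho$.
In particular $g(\rho_\varepsilon)/\rho_\varepsilon\geq c>0$, so the
resulting $F_\varepsilon$ have bounded norms in
$L^2(\Omega_\varepsilon)$. Along a sequence $\varepsilon\to 0$ they
converge locally uniformly to some $F\in H^2(\Omega)$. Fatou's lemma on
the left and dominated convergence on the right give \eqref{key}.

By \eqref{pole} the function $1/\rho$ is not integrable near the
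origin, where $\chi(\rho)f-F$ tends to $-F(0)$. So \eqref{key} forces
$F(0)=0$. Since $\chi g=xh$, we have
\begin{equation}\label{square}
|\chi(\rho)f-F|^2\,\frac{g(\rho)}\rho
   \geq|f|^2\chi(\rho)h(\rho)-2\operatorname{Re}(f\bar F)\,h(\rho),
\end{equation}
and the last term has integral zero by \eqref{orth}. Now \eqref{key}
and \eqref{id} yield
\begin{equation}\label{sign}
\int_\Omega|f|^2\,(xh)'(\rho)\,d\lambda\geq 0.
\end{equation}

The left-hand side of \eqref{sign} is the derivative at $\sigma=\tau$
of
  $$\sigma\longmapsto\sigma\int_\Omega|f|^2h(\sigma e^{2nG})\,d\lambda.$$
This function majorizes $M$ and agrees with it at $\tau$. Hence
$M'(\tau)\geq 0$ whenever $M'(\tau)$ exists. Finally,
$\log(\sigma h(\sigma x))$ is locally Lipschitz in $\sigma>0$,
uniformly for $x\in[0,1]$. It follows that $\log M$ is locally
Lipschitz, and so $M$ is non-decreasing.
\end{proof}

\section{Lower Bound for the Bergman Kernel}\label{s3}

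\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\Omega$ is bounded. Take a smooth convex function
$\gamma$ which vanishes on $[0,1]$ and is positive on $(1,\infty)$, and
use Theorem \ref{mono} with $h=e^{-p\gamma}$, where $p>0$. Since $G<0$,
we have $M(1)=1/K_\Omega(0)$. Testing $M(\tau)$ with $f\equiv 1$ we get
for $\tau\geq 1$
  $$\frac 1{K_\Omega(0)}\leq M(\tau)
     \leq\tau\int_\Omega e^{-p\gamma(\tau e^{2nG})}d\lambda.$$
As $p\to\infty$ the right-hand side tends to
$\tau\lambda(\{\tau e^{2nG}\leq 1\})$. If $t\leq 0$ and $\tau>e^{-2nt}$
then this is at most $\tau\lambda(\{G<t\})$, and \eqref{level} follows
when $\tau$ decreases to $e^{-2nt}$. By Theorem \ref{vol} we conclude
that $1/K_\Omega(0)\leq\lambda(I^A_\Omega(0))$.

For arbitrary $\Omega$ there is nothing to prove unless
$\lambda(I^A_\Omega(0))<\infty$. Let $\Omega_j$ be the component of
$\Omega\cap B(0,j)$ containing the origin. These are bounded
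pseudoconvex domains increasing to $\Omega$, and
$I^A_{\Omega_j}(0)\subset I^A_\Omega(0)$ because
$G\leq G_{\Omega_j,0}$ on $\Omega_j$. By the first part there are
$f_j\in\mathcal O(\Omega_j)$ with $f_j(0)=1$ and
$\int_{\Omega_j}|f_j|^2d\lambda\leq\lambda(I^A_\Omega(0))$. A
subsequence converges locally uniformly to some
$f\in\mathcal O(\Omega)$ with $f(0)=1$, and Fatou's lemma gives
$\int_\Omega|f|^2d\lambda\leq\lambda(I^A_\Omega(0))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} B. Berndtsson, {\it Subharmonicity properties of the
Bergman kernel and some other functions associated to pseudoconvex
domains}, Ann. Inst. Fourier 56 (2006), 1633--1662.

\bibitem{BC} B. Berndtsson, P. Charpentier, {\it A Sobolev mapping
property of the Bergman kernel}, Math. Z. 235 (2000), 1--10.

\bibitem{BL} B. Berndtsson, L. Lempert, {\it A proof of the
Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan
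68 (2016), 1461--1472.

\bibitem{B1} Z. B\l ocki, {\it Suita conjecture and the
Ohsawa--Takegoshi extension theorem}, Invent. Math. 193 (2013),
149--158.

\bibitem{B2} Z. B\l ocki, {\it A lower bound for the Bergman kernel
and the Bourgain--Milman inequality}, Geometric Aspects of Functional
Analysis, Lecture Notes in Math. 2116, Springer, 2014, 53--63.

\bibitem{BZ} Z. B\l ocki, W. Zwonek, {\it Estimates for the Bergman
kernel and the multidimensional Suita conjecture}, New York J. Math.
21 (2015), 151--161; theorem numbers refer to arXiv:1404.7692.

\bibitem{C} B.-Y. Chen, {\it The weight-lowering technique and the
Ohsawa--Takegoshi extension theorem}, arXiv:2612.27301.

\bibitem{D} J.-P. Demailly, {\it Estimations $L^2$ pour l'op\'erateur
$\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif
au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci.
\'Ecole Norm. Sup. 15 (1982), 457--511.

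\bibitem{G} Q. Guan, {\it A sharp effectiveness result of Demailly's
strong openness conjecture}, Adv. Math. 348 (2019), 51--80.

\bibitem{H} L. H\"ormander, {\it $L^2$ estimates and existence
theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965),
89--152.

\bibitem{K} M. Klimek, {\it Pluripotential Theory}, Oxford University
Press, 1991.

\bibitem{LMNZ} Z. Li, X. Meng, J. Ning, X. Zhou, {\it A converse to
the Skoda $L^2$ division theorem II}, arXiv:2609.33300.

\bibitem{LXZ} Z. Liu, W. Xu, X. Zhang, {\it Griffiths positivity and
optimal $L^2$ extensions for $L^2$-optimal singular Hermitian
metrics}, arXiv:2612.43309.

\bibitem{MY} F. Maitani, H. Yamaguchi, {\it Variation of Bergman
metrics on Riemann surfaces}, Math. Ann. 330 (2004), 477--489.

\bibitem{S} N. Suita, {\it Capacities and kernels on Riemann
surfaces}, Arch. Rational Mech. Anal. 46 (1972), 212--217.

\bibitem{Z} W. Zwonek, {\it Regularity properties of the Azukawa
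metric}, J. Math. Soc. Japan 52 (2000), 899--914.

\end{thebibliography}

\end{document}
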